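\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Gradings on blocks of symmetric groups and generalized Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm2}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\newtheorem*{defin2}{Definition}

\renewcommand{\L}{\Lambda}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We determine all gradings on the blocks of the symmetric groups $\Sy_r$ and of the Schur algebras $S(n,r)$, $n\geq r$, in odd characteristic. Each of them comes from the Brundan--Kleshchev grading by rescaling and adding a height function. We deduce a numerical criterion for a block of $\Sy_r$ to have a non-trivial non-negative grading. For every core the criterion fails in all large weights, and it also fails for some blocks with abelian defect groups. For the corresponding blocks of Schur algebras, no regrading produces a generalized Koszul duality other than ordinary tilting.
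\end{abstract}

\maketitle

\section*{Introduction}

Generalized Koszul duality \cite{Adv} applies to non-negatively graded algebras whose degree zero part need not be semi-simple. This freedom makes the choice of grading part of the problem. In \cite{Mad}, Madsen obtains a derived equivalence between a quasi-hereditary algebra and the extension algebra of its standard modules by changing the grading: he halves all degrees and corrects them with a height function. Some blocks of Schur algebras are among his examples. Parshall and Scott \cite{PS} have proposed a form of generalized Koszulity as a model for modular representation theory in situations where classical Koszulity fails. They work with an associated graded algebra and not with the Schur algebra itself.

Can every block of a Schur algebra be regraded so that generalized Koszul duality says something beyond tilting theory? To answer this we need to know all the gradings. Brundan and Kleshchev \cite{BK1} found one on the group algebra of the symmetric group, and it extends to the Schur algebra \cite{SW}. Our main result says that Madsen's two operations produce all the others. Throughout, $\Bbbk$ is an algebraically closed field of odd characteristic $p$.

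\begin{thm2}[Theorem \ref{main}]
Let $A=\bigoplus_l A_l$ be the basic algebra of a block of $\Bbbk\Sy_r$ or of $S(n,r)$, $n\geq r$, with the Brundan--Kleshchev grading and primitive idempotents $e_\mu$. Up to an automorphism of $A$, every $\Z$-grading on $A$ is given by
$$\deg(e_\mu A_l e_\nu)=cl+h(\mu)-h(\nu)$$
for a rational number $c$ and a rational-valued function $h$.
\end{thm2}

There is no restriction on the defect group. It follows that Morita equivalent blocks of symmetric groups are graded Morita equivalent. It also follows that a non-simple block of $\Bbbk\Sy_r$ has a non-trivial non-negative grading if and only if its graded adjustment matrix is constant, and that the degree zero part can be made semi-simple if and only if this matrix is the identity. We use this to answer the question above in the negative.

\begin{thm2}[Theorem \ref{none}]
For every odd $p$ and every $p$-core, all but finitely many blocks of symmetric groups with that core have no non-negative grading except the trivial one. For infinitely many $p$ there are such blocks with abelian defect groups. The same holds for the corresponding blocks of Schur algebras.
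\end{thm2}

The study of gradings through tori of automorphisms goes back to Rouquier \cite{Rou}. Bogdanic classified the gradings on blocks with cyclic and with dihedral defect groups \cite{Bo1} \cite{Bo2}. His results on dihedral blocks show that our main theorem fails for $\Bbbk\Sy_4$ in characteristic $2$. Our proof compares the first Hochschild cohomology in characteristic $p$, whose dimension was found by Benson, Kessar and Linckelmann \cite{BKL}, with that of a Hecke algebra in characteristic zero. The two dimensions agree, and this determines the grading on the former. Non-constant graded adjustment numbers were first found by Evseev for $p=2$ \cite{Ev1}. Our construction in odd characteristic joins two copies of a smaller example, an idea that Libedinsky and Williamson used for parity sheaves \cite{LW}; see also \cite{Mc}. We do not treat $S(n,r)$ for $n<r$, and we do not decide which non-negatively graded blocks are Koszul with respect to some module.

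Section 1 collects the known results that we use. In section 2 we compute the graded space of outer derivations of a block. In section 3 we classify the gradings. In section 4 we construct blocks without non-negative gradings and give examples.

\section{Graded blocks}

A grading is a $\Z$-grading unless otherwise stated. It is \emph{trivial} if it is concentrated in degree zero. We write $\dim_vV=\sum_l (\dim V_l)v^l$ and $[m]=v^{m-1}+v^{m-3}+\dots+v^{1-m}$.

Let $B$ be a block of $\Bbbk\Sy_r$. It is determined by a $p$-core and a weight $w$, and its defect groups are abelian if and only if $w<p$. Let $B^0$ be the block with the same core and weight of the Hecke algebra of $\Sy_r$ over $\C$ at a primitive $p$th root of unity. There is a graded ring $R$, a cyclotomic Khovanov--Lauda--Rouquier algebra, which is free of finite rank over $\Z$ and satisfies
\begin{equation}\label{form}
R\otimes\Bbbk\cong B,\qquad R\otimes\C\cong B^0,
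\end{equation}
see \cite{BK1} \cite{KK}. The resulting gradings are the \emph{Brundan--Kleshchev gradings}.

We index the self-dual graded simple modules $D_\mu$ of $B$ and $D^0_\mu$ of $B^0$ by $p$-regular partitions, as in \cite{Ja}. This differs from \cite{BK2} by conjugation of partitions. Let $d_{\lambda\mu}(v)$ and $d^0_{\lambda\mu}(v)$ be the graded decomposition numbers of $B$ and $B^0$. By \cite{BK2} we have $d^0_{\mu\mu}(v)=1$ and $d^0_{\lambda\mu}(v)\in v\N[v]$ for $\lambda\neq\mu$. Reduction modulo $p$ identifies the graded Grothendieck groups, and
\begin{equation}\label{adj}
[D^0_\lambda]=\sum_\mu a_{\lambda\mu}(v)[D_\mu],\qquad
d_{\lambda\mu}(v)=\sum_\nu d^0_{\lambda\nu}(v)a_{\nu\mu}(v).
\end{equation}
The \emph{graded adjustment matrix} $(a_{\lambda\mu}(v))$ has entries in $\N[v,v^{-1}]$, invariant under $v\mapsto v^{-1}$. Its diagonal entries are $1$, and $a_{\lambda\mu}(v)=0$ unless $\lambda\trianglelefteq\mu$. We call it \emph{constant} if all entries lie in $\N$. We omit $v$ from the notation for values at $v=1$.

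Let $\L$ be the graded basic algebra of $B$, with primitive idempotents $e_\mu$ of degree zero. By \cite{HM},
\begin{equation}\label{cartan}
\dim_v e_\mu\L e_\nu=\sum_\lambda d_{\lambda\mu}(v)d_{\lambda\nu}(v),
\end{equation}
and $\L$ has a symmetrizing form supported in degree $2w$. So the socle of $\L e_\mu$ lies in $e_\mu\L_{2w}e_\mu$. The same statements hold for $B^0$, whose basic algebra therefore lives in degrees $0,\dots,2w$.

Let $\hL$ be the basic algebra of the corresponding block of $S(n,r)$, $n\geq r$. Its Cartan matrix is symmetric. There is a sum $e$ of primitive idempotents with $e\hL e=\L$, and the Schur functor $M\mapsto eM$ is fully faithful on projective modules \cite{Don}. The grading on $\L$ extends to $\hL$ \cite{SW}.

We recall the branching rules \cite{Kl} \cite{BK2}. Fix a residue $i\in\Z/p\Z$. The \emph{signature} of a partition $\lambda$ lists its addable $i$-nodes as $+$ and its removable $i$-nodes as $-$, from top to bottom. Deleting adjacent pairs $+-$ as long as possible leaves a word $-^{\eps(\lambda)}+^{\varphi(\lambda)}$. The difference $\varphi-\eps$ is constant on a block. The exact functors of $i$-restriction and $i$-induction induce operators $E$ and $F$ on the graded Grothendieck groups, compatible with reduction modulo $p$. Let $\tilde e$ and $\tilde f$ be the crystal operators. In both characteristics $\eps(\lambda)$ is the largest power of $E$ not killing the simple module labeled by $\lambda$. If $\eps(\lambda)>0$, then the restriction of that module has the composition factor $\tilde e\lambda$ with multiplicity $\eps(\lambda)$, and all other factors $\mu$ have $\eps(\mu)<\eps(\lambda)-1$. Applying powers of $E$ to \eqref{adj} gives
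\begin{equation}\label{cry}
a_{\lambda\mu}\neq0\ \Rightarrow\ \eps(\mu)\leq\eps(\lambda),\qquad
\eps(\mu)=\eps(\lambda)>0\ \Rightarrow\ a_{\lambda\mu}=a_{\tilde e\lambda,\tilde e\mu}.
\end{equation}
The classes $[D^0_\lambda]$ form the dual canonical basis \cite{BK2}. By \cite[Lemma 5.1.1]{Ka},
\begin{equation}\label{kash}
\begin{aligned}
E[D^0_\lambda]&=[\eps(\lambda)]\,[D^0_{\tilde e\lambda}]
 +\sum_{\eps(\mu)<\eps(\lambda)-1}b_\mu(v)[D^0_\mu],\\
F[D^0_\lambda]&=[\varphi(\lambda)]\,[D^0_{\tilde f\lambda}]
 +\sum_{\varphi(\mu)<\varphi(\lambda)-1}b'_\mu(v)[D^0_\mu],
\end{aligned}
\end{equation}
where $\deg b_\mu\leq\eps(\lambda)-2$ and $\deg b'_\mu\leq\varphi(\lambda)-2$.

We also use row and column removal, which hold for both $d_{\lambda\mu}$ and $d^0_{\lambda\mu}$ \cite[Section 4.2]{Don}. If the first $m$ parts of $\lambda$ and of $\mu$ have the same sum, then the decomposition number is the product of those for the first $m$ rows and for the remaining rows. If the first columns have the same length, then removing them does not change it.

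\begin{defin2}[\cite{Adv}]
A graded algebra $A=\bigoplus_{l\geq0}A_l$, with $A_0$ of finite global dimension, is \emph{Koszul with respect to $T$} if $T$ is a tilting $A_0$-module and the graded extension groups $\Ext^j(T,T\langle l\rangle)$ over $A$ vanish for $j\neq l$.
\end{defin2}

For the trivial grading this only says that $A$ has finite global dimension and that $T$ is a tilting module.

\section{Outer derivations}

The Hochschild homology and cohomology of a graded algebra carry an internal grading. Define polynomials $H_w(v)$ by
$$\sum_{w\geq0}H_w(v)t^w=\frac{t}{1-v^2t}\prod_{j\geq1}\frac1{(1-v^{2j}t^j)^{p-1}(1-v^{2j-2}t^j)}.$$
We have $H_w(0)=1$ for all $w\geq1$. We shall show that $\dim_v\HH^1(B)=H_w(v)$.

Let $Z$ be the zigzag algebra over $\C$ with quiver $1\rightleftarrows2\rightleftarrows\dots\rightleftarrows p-1$. In $Z$ all paths of length three vanish, paths of length two vanish unless they are cycles, and two cycles of length two at the same vertex are equal. We grade $Z$ by path length. Let $W_w=Z^{\otimes w}\rtimes\Sy_w$, with $\Sy_w$ in degree zero. This algebra lives in degrees $0,\dots,2w$ and has a symmetrizing form supported in degree $2w$.

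\begin{lem}\label{wreath}
We have $\dim_v\HH^1(W_w)=H_w(v)$.
\end{lem}

\begin{proof}
The symmetrizing form makes $\HH^1(W_w)_m$ dual to $\HH_1(W_w)_{2w-m}$.

We start with $Z=W_1$. Modulo commutators all cycles of length two are equal and the arrows vanish, so $\dim_v\HH_0(Z)=(p-1)+v^2$. A derivation vanishing on the vertices multiplies each arrow by a scalar. The only condition on these scalars is that their sum over a pair of opposite arrows is the same for all pairs. Since the underlying graph is a tree, the derivation is inner exactly when this sum is zero. Hence $\dim_v\HH^1(Z)=1$ and $\dim_v\HH_1(Z)=v^2$.

In characteristic zero, $\bigoplus_w\HH_*(W_w)t^w$ is the graded-symmetric algebra on $\bigoplus_{j\geq1}\HH_*(Z)t^j$ \cite[Section 3]{EO}. The isomorphism is natural in $Z$, so it preserves internal degrees. A basis of $\HH_1(W_w)$ therefore consists of the monomials of $t$-degree $w$ with one factor from some $\HH_1(Z)t^j$ and all other factors from spaces $\HH_0(Z)t^{j'}$. A factor of $t$-degree $j$ and internal degree $l$ contributes $2j-l$ to the degree of the dual class. This gives the stated series.
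\end{proof}

\begin{lem}\label{zero}
We have $\dim_v\HH^1(B^0)=H_w(v)$.
\end{lem}

\begin{proof}
We may assume $w>0$. Blocks of Hecke algebras of the same weight are derived equivalent \cite{CR}, and one of them is Morita equivalent to $W_w$ \cite{Ev2}. By \cite{Ke} we obtain an isomorphism $\HH^*(B^0)\cong\HH^*(W_w)$ preserving the Gerstenhaber bracket. It remains to compare the gradings.

Let $\theta\in\HH^1(W_w)$ be the class of the Euler derivation, which multiplies elements of degree $m$ by $m$. It acts in the same way on $\HH^*(W_w)$. Let $\theta'\in\HH^1(W_w)$ be the image of the Euler class of $B^0$. The centers of $W_w$ and of $B^0$ both live in degrees $0,\dots,2w$. Both are non-zero in degree $2w$, since that part is dual to the degree zero part of $\HH_0$. In particular $\theta\neq0$, and Lemma \ref{wreath} gives $\theta'=c\theta+\theta_+$ with $c\in\C$ and $\theta_+$ a sum of classes of positive degree.

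Thus $\theta'$ acts triangularly on $\HH^0(W_w)$ and $\HH^1(W_w)$, and each basis vector of degree $m$ contributes the eigenvalue $cm$. On $\HH^0$ the eigenvalues of both $\theta$ and $\theta'$ lie in $[0,2w]$ and include $2w$, so $c=1$. Hence $\theta$ and $\theta'$ have the same eigenvalues on $\HH^1$, with multiplicities.
\end{proof}

\begin{thm}\label{hh}
Let $B$ be a block of $\Bbbk\Sy_r$ of weight $w$. Then $\dim_v\HH^1(B)=H_w(v)$. In particular, if $w>0$, then $\HH^1(B)$ is a solvable Lie algebra whose degree zero part is one-dimensional.
\end{thm}

\begin{proof}
The Hochschild cochain complex of the ring $R$ in \eqref{form} consists of graded free abelian groups of finite rank. Ranks of integer matrices can only drop modulo $p$, so
\begin{equation}\label{semi}
\dim_\Bbbk\HH^1(B)_m\geq\dim_\C\HH^1(B^0)_m\quad\text{for all }m.
\end{equation}
We show that both sides have the same sum over all $m$ and all blocks of $\Sy_r$. Let $P(s)$ be the number of partitions of $s$.

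The number of partitions with a given $p$-core and weight $s$ is the coefficient of $t^s$ in $\prod_j(1-t^j)^{-p}$. So $H_w(1)$ counts the partitions with the core of $B$ and weight less than $w$. By Lemma \ref{zero}, the sum of the right hand sides is $\sum_{j\geq1}P(r-pj)$.

For the left hand sides we count as in \cite{BKL}. We have $\HH^1(\Bbbk\Sy_r)\cong\bigoplus_g\Hom(C(g),\Bbbk)$, where $g$ runs over representatives of the conjugacy classes and $C(g)$ is the centralizer. If $g$ has $m_s$ cycles of length $s$, then $C(g)\cong\prod_s(\Z/s\Z)\wr\Sy_{m_s}$. Since $p$ is odd, $\dim\Hom(C(g),\Bbbk)$ is the number of multiples $s$ of $p$ with $m_s>0$. There are $P(r-s)$ partitions of $r$ having a part $s$, so the sum is again $\sum_{j\geq1}P(r-pj)$.

Hence \eqref{semi} is always an equality. Finally, a finite dimensional Lie algebra graded in non-negative degrees, with one-dimensional degree zero part, is solvable.
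\end{proof}

\section{Height functions}

In this section $A$ is $\L$ or $\hL$, and $A_l$ refers to the Brundan--Kleshchev grading. A \emph{height function} is a function $h$ from the labels of the simple modules to $\Q$. We call a second grading on $A$ \emph{adapted} if every $A_l$ is homogeneous for it and every $e_\mu$ has degree zero.

\begin{lem}\label{adapt}
Every grading on $A$ is carried to an adapted one by an automorphism of $A$.
\end{lem}

\begin{proof}
Gradings correspond to one-parameter subgroups of the linear algebraic group $\Aut(A)$. Maximal tori are conjugate, so we may assume that the two one-parameter subgroups commute. Then $A$ is bigraded. Choose a complete set of primitive orthogonal idempotents in the part of bidegree $(0,0)$. They remain primitive in $A_0$, since a finite dimensional graded algebra with local degree zero part is local. So a unit of $A_0$ conjugates them to the $e_\mu$, and conjugation by this unit preserves each $A_l$.
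\end{proof}

\begin{thm}\label{main}
For every adapted grading on $A$ there are $c\in\Q$ and a height function $h$ such that each non-zero space $e_\mu A_le_\nu$ is homogeneous of degree
\begin{equation}\label{deg}
cl+h(\mu)-h(\nu).
\end{equation}
Hence every grading on $A$ has this form up to an automorphism.
\end{thm}

\begin{proof}
If $w=0$, then $A=\Bbbk$, so assume $w>0$.

First let $A=\L$, with radical $J$. Lift bases of the spaces $e_\mu(J/J^2)e_\nu$ to elements that are homogeneous for both gradings. This gives a presentation $\L=\Bbbk Q/I$ with $Q$ connected. A function $\eta\in\Z^{Q_1}$ on the arrows defines a grading on $\Bbbk Q$. Let $L$ be the set of those $\eta$ for which $I$ is homogeneous. It is a subgroup containing both given gradings. If a non-zero multiple of $\eta$ lies in $L$, then so does $\eta$. Hence $L\otimes\Bbbk$ embeds in $\Bbbk^{Q_1}$. Let $L_0\subseteq L$ consist of the functions $h(\mu)-h(\nu)$ with $h$ integer-valued. It has rank $|Q_0|-1$.

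Each $\eta\in L\otimes\Bbbk$ defines a derivation of $\L$ that kills the vertices and multiplies each arrow $\alpha$ by $\eta(\alpha)$. This derivation has degree zero, so we get a linear map
$$L\otimes\Bbbk\to\HH^1(\L)_0\cong\HH^1(B)_0.$$
Suppose the derivation is $[z,-]$ for some $z\in\L$. Then $z$ commutes with all $e_\mu$, so $z\equiv\sum z_\mu e_\mu$ modulo $J$, and $[z,-]$ acts on $e_\mu(J/J^2)e_\nu$ by $z_\mu-z_\nu$. The kernel of our map therefore has dimension at most $|Q_0|-1$. By Theorem \ref{hh}, the group $L/L_0$ has rank at most one. The Brundan--Kleshchev grading is non-zero in $(L/L_0)\otimes\Q$, because $e_\mu\L_{2w}e_\mu\neq0$. This proves \eqref{deg} on arrows, and hence on $\L$.

Now let $A=\hL$. The given grading restricts to an adapted grading on $e\hL e=\L$. We obtain $c$ and $h$, and we extend $h$ by zero. Subtracting \eqref{deg} from the given grading leaves a $\Q$-grading on $\hL$ that is trivial on $\L$. For this grading, the homogeneous components of $e\hL e_\mu$ are $\L$-submodules. This module is indecomposable, as the Schur functor is fully faithful on projectives, so it is concentrated in a single degree $g(\mu)$. Right multiplication embeds $e_\mu\hL e_\nu$ in $\Hom_\L(e\hL e_\mu,e\hL e_\nu)$. So $e_\mu\hL e_\nu$ is concentrated in degree $g(\nu)-g(\mu)$, and \eqref{deg} holds with $h-g$ in place of $h$.
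\end{proof}

\begin{cor}
Morita equivalent blocks of symmetric groups over $\Bbbk$ are graded Morita equivalent, with the same graded Cartan matrix.
\end{cor}

\begin{proof}
The number of simple modules is the number of $(p-1)$-multipartitions of $w$, so the two blocks have the same weight, which we may assume positive. Identify the basic algebras and compare the two gradings by Theorem \ref{main}. The socle has degree $2w$ in both, so $c=1$. Both graded Cartan matrices are symmetric by \eqref{cartan}, so $h$ is constant.
\end{proof}

We say that a block \emph{has a non-trivial non-negative grading} if some algebra Morita equivalent to it has one. Such a grading restricts to a non-trivial non-negative grading on a basic subalgebra. Indeed, isomorphic indecomposable projective summands are graded isomorphic up to a shift, and non-negativity forces the shift to be zero.

\begin{cor}\label{crit}
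Let $B$ be a block of $\Bbbk\Sy_r$ of positive weight.
\begin{itemize}
\item[(a)] $B$ has a non-trivial non-negative grading if and only if its graded adjustment matrix is constant.
\item[(b)] $B$ has a non-negative grading with semi-simple degree zero part if and only if its adjustment matrix is the identity.
\end{itemize}
The ``only if'' statements also hold for gradings on $\hL$.
\end{cor}

\begin{proof}
Suppose $A=\L$ or $A=\hL$ has a non-trivial non-negative grading. We may assume it is given by \eqref{deg}. Since $e_\mu\L_{2w}e_\mu\neq0$, we have $c\geq0$. If $c=0$, then symmetry of the Cartan matrix gives $h(\mu)=h(\nu)$ whenever $e_\mu Ae_\nu\neq0$, and the grading is trivial. So $c>0$, and each $e_\mu\L e_\mu$ is non-negatively graded in the Brundan--Kleshchev grading. By \eqref{cartan} all $d_{\lambda\mu}(v)$ lie in $\N[v]$, and by \eqref{adj} so do all $a_{\lambda\mu}(v)$. Being invariant under $v\mapsto v^{-1}$, the latter are constants. The degree zero part of $e_\mu\L e_\mu$ then has dimension $\sum_\lambda a_{\lambda\mu}^2$. If it is semi-simple, this sum is $1$.

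Conversely, if the adjustment matrix is constant, then $\L$ is non-negatively graded by \eqref{adj} and \eqref{cartan}, and $\L_{2w}\neq0$. If it is the identity, then $\L_0$ is spanned by the $e_\mu$.
\end{proof}

\section{Blocks without non-negative gradings}

We first show that a constant adjustment matrix satisfies certain inequalities. Call a pair $(\lambda,\mu)$ of distinct $p$-regular partitions \emph{primitive} if $a_{\lambda\mu}\neq0$ and there is no third $p$-regular partition $\nu$ with $a_{\lambda\nu}a_{\nu\mu}\neq0$.

\begin{lem}\label{ineq}
Suppose the graded adjustment matrix of $B$ is constant. Let $\lambda$ and $\mu$ be $p$-regular partitions in $B$ with $\eps(\mu)<\eps(\lambda)$. Then
$$a_{\lambda\mu}\geq\sum_\nu a_{\lambda\nu}a_{\nu\mu},$$
where the sum is over all $\nu$ such that $\eps(\nu)=\eps(\lambda)$ and $(\nu,\mu)$ is primitive.
\end{lem}

\begin{proof}
Put $k=\eps(\lambda)$ and $m=\eps(\lambda)+\varphi(\lambda)-1$. Let $M$ be the $\Z$-span of the $[D^0_\nu]$ in $B$ with $\eps(\nu)\leq k$. By \eqref{cry} and the hypothesis, the $[D_\nu]$ with $\eps(\nu)\leq k$ are also a basis of $M$. For $z\in M$ let $\Pi z$ be the coefficient of $v^m$ in $FEz$. This is the same whether we expand in the $[D^0_\nu]$ or in the $[D_\nu]$.

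By \eqref{kash}, $FE[D^0_\nu]$ is zero if $\eps(\nu)=0$. Otherwise it has degree $\eps(\nu)+\varphi(\nu)-1$ in $v$, with leading coefficient $[D^0_\nu]$. Therefore
$$\Pi[D^0_\nu]=\begin{cases}[D^0_\nu]&\text{if }\eps(\nu)=k,\\0&\text{if }\eps(\nu)<k.\end{cases}$$
Let $u_\tau$ be the coefficient of $[D_\mu]$ in $\Pi[D_\tau]$. Since $FE[D_\tau]$ is the class of a graded module, $u_\tau\geq0$. Applying $\Pi$ to \eqref{adj}, we get
\begin{equation}\label{sum}
\sum_\tau a_{\nu\tau}u_\tau=\begin{cases}a_{\nu\mu}&\text{if }\eps(\nu)=k,\\0&\text{if }\eps(\nu)<k.\end{cases}
\end{equation}
As $a_{\nu\nu}=1$, it follows that $u_\tau\neq0$ implies $\eps(\tau)=k$ and $a_{\tau\mu}\neq0$. In particular $u_\mu=0$. If $\eps(\nu)=k$ and $(\nu,\mu)$ is primitive, then only $\tau=\nu$ contributes to \eqref{sum}, so $u_\nu=a_{\nu\mu}$. The inequality now follows from \eqref{sum} for $\lambda$.
\end{proof}

To violate the inequality we use two copies of one adjustment number.

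\begin{defin2}
A \emph{seed} consists of a primitive pair $(x,y)$, a residue $i$ with $\eps(y)<\eps(x)$, and an integer $n\not\equiv-i \pmod p$ such that $x$ has fewer than $n$ non-zero parts and $y$ has more than $n-p$ non-zero parts.
\end{defin2}

We describe a partition $\lambda$ with $N$ non-zero parts by its $\beta$-numbers $\lambda_j-j$, $1\leq j\leq N$. Fix a seed. A \emph{small piece} is a single integer. A \emph{large piece} is a sequence $(\nu_j-j)_{1\leq j\leq n}$, where $\nu$ is $p$-regular and $x\trianglelefteq\nu\trianglelefteq y$. Its entries lie in the interval $[-n,y_1-1]$, which we call its range. The range of a small piece is the integer itself.

Given a list of pieces with $N$ entries in total, translate each by a multiple of $p$ so that the ranges decrease, consecutive ranges are separated by at least one integer, and all entries exceed $-N$. The entries are then the $\beta$-numbers of a $p$-regular partition, which we call a \emph{concatenation}. We keep the translations fixed when the large pieces vary.

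The signature of a concatenation is the sequence of the signatures of its pieces, possibly followed by one $+$. Here a small piece $b$ contributes $-$ if $b\equiv i$, contributes $+$ if $b\equiv i-1$, and contributes nothing otherwise. A large piece contributes the signature of $\nu$, because $\nu_n=0$ and $-n\not\equiv i$.

\begin{prop}\label{double}
Let a seed be given, and put $\eps=\eps(x)$ and $\varphi=\varphi(x)$. Let $\lambda(\nu,\nu')$ be a concatenation of the following pieces, in this order:
\begin{itemize}
\item[(1)] any number of small pieces not congruent to $i-1$;
\item[(2)] the large piece $\nu$;
\item[(3)] $|\eps-\varphi|$ small pieces, congruent to $i-1$ if $\eps\geq\varphi$ and to $i$ otherwise;
\item[(4)] the large piece $\nu'$;
\item[(5)] any number of small pieces congruent to $i-1$.
\end{itemize}
Then the block containing $\lambda(x,x)$ has a non-constant graded adjustment matrix.
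\end{prop}

\begin{proof}
A $p$-regular partition lying between $\lambda(x,x)$ and $\lambda(y,y)$ in the dominance order has the same partial sums as these two at the ends of all pieces. So it is of the form $\lambda(\nu,\nu')$. By row and column removal, both decomposition matrices on this interval are tensor squares of those on the interval from $x$ to $y$. By \eqref{adj} and triangularity the same holds for the adjustment matrix:
$$a_{\lambda(\nu,\nu'),\lambda(\tau,\tau')}=a_{\nu\tau}a_{\nu'\tau'}.$$
In particular $(\lambda(x,y),\lambda(y,y))$ and $(\lambda(y,x),\lambda(y,y))$ are primitive.

Since $x$ and $y$ lie in one block, the reduced signature of $y$ is $-^{\eps-\delta}+^{\varphi-\delta}$ for some $\delta\geq1$. Put $s=\max(\eps,\varphi)$. The pieces (2)--(4) contribute the following words, which we reduce:
\begin{align*}
(x,x)\colon&\quad -^{\eps}+^{s}-^{s}+^{\varphi}&&\leadsto\ -^{\eps}+^{\varphi},\\
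(x,y)\colon&\quad -^{\eps}+^{s}-^{s-\delta}+^{\varphi-\delta}&&\leadsto\ -^{\eps}+^{\varphi},\\
(y,x)\colon&\quad -^{\eps-\delta}+^{s-\delta}-^{s}+^{\varphi}&&\leadsto\ -^{\eps}+^{\varphi},\\
(y,y)\colon&\quad -^{\eps-\delta}+^{s-\delta}-^{s-\delta}+^{\varphi-\delta}&&\leadsto\ -^{\eps-\delta}+^{\varphi-\delta}.
\end{align*}
The remaining letters are signs $-$ on the left and signs $+$ on the right, and they cause no cancellation. So $\eps$ takes the same value on $\lambda(x,x)$, $\lambda(x,y)$ and $\lambda(y,x)$, and a smaller value on $\lambda(y,y)$. If the adjustment matrix were constant, Lemma \ref{ineq} for $\lambda(x,x)$ and $\lambda(y,y)$ would give $a_{xy}^2\geq2a_{xy}^2$. This is impossible, since $a_{xy}\neq0$.
\end{proof}

\begin{lem}\label{seed}
The partitions $x=(p^2-1,p)$ and $y=(p^2+p-1)$, with $i=-2$ and $n=3$, form a seed.
\end{lem}

\begin{proof}
The partition $(p^2+p-1-j,j)$ lies in the block of $y$ only if $p$ divides $j$. So no partition in this block lies strictly between $x$ and $y$, and $a_{xy}=d_{xy}-d^0_{xy}$. James's formula for two-part partitions \cite[Theorem 24.15]{Ja} gives $d_{xy}=1$, because $p^2+p$ contains $p$ to base $p$. We have $d^0_{xy}=0$, because the quantum $\mathrm{SL}_2$ tilting module of highest weight $p^2+p-1\equiv-1 \pmod p$ is simple \cite{Don}. The signatures of $x$ and $y$ are $--+$ and $-$. The conditions on $n$ hold since $p\geq3$.
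\end{proof}

We can now prove the second theorem of the introduction.

\begin{thm}\label{none}
\leavevmode
\begin{itemize}
\item[(a)] Fix an odd prime $p$ and a $p$-core. For all sufficiently large $w$, the block of a symmetric group with this core and weight $w$ has no non-trivial non-negative grading.
\item[(b)] For infinitely many primes $p$ there is a block of a symmetric group, of weight $w$ with $0<w<p$, that has no non-trivial non-negative grading.
\end{itemize}
In both cases the same holds for the corresponding block of $S(n,r)$, $n\geq r$.
\end{thm}

\begin{proof}
By Corollary \ref{crit} it is enough to find non-constant adjustment matrices.

(a) Use the seed of Lemma \ref{seed}. For fixed $N$, the core of a partition with at most $N$ parts is determined by how many of its first $N$ $\beta$-numbers lie in each residue class. For the given core, all these numbers tend to infinity with $N$. Choose $N$ so that they exceed the numbers used by the pieces (2)--(4) of Proposition \ref{double}. Supply the missing $\beta$-numbers congruent to $i-1$ in (5), and all others in (1). Then $\lambda(x,x)$ has the given core. Increasing the first small piece by $p$ increases the weight by one, so all sufficiently large weights occur.

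(b) By \cite{Wi} there is $C>1$ such that for every large $N$, Lusztig's character formula for restricted weights fails for $\mathrm{SL}_N$ in some characteristic $p>C^N$. For $p\geq2N-2$, this formula holds if the tilting modules of highest weight $2(p-1)\rho+w_0\omega$, with $\omega$ restricted, have the same characters as their quantum analogues \cite{An}. So one of these characters is different. Its highest weight is given by a partition $\mu$ with at most $N$ parts and of size at most $pN^2$. The Weyl filtration multiplicities of the modular and of the quantum tilting module are the numbers $d_{\lambda\mu}$ and $d^0_{\lambda\mu}$, where $\lambda$ has at most $N$ parts \cite{Don}. By \eqref{adj} there is $\nu\neq\mu$ with at most $N$ parts and $a_{\nu\mu}\neq0$.

Among all pairs $x\neq y$ with at most $N$ parts and $a_{xy}\neq0$, choose one with $|x|$ minimal, and then with $y$ minimal in the dominance order. This pair is primitive, and $|x|\leq pN^2$. Choose $i$ with $\eps(x)>0$. By \eqref{cry} and the minimality of $|x|$, we have $\eps(y)<\eps(x)$. With a suitable $n\in\{N+1,N+2\}$ we get a seed.

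Apply Proposition \ref{double} with no pieces in (1) and (5), and with the smallest possible translations. Since $|\eps-\varphi|\leq n$, the partition $\lambda(x,x)$ has at most $3n$ parts, each of size $O(pN^2)$. Its weight is $O(N^3)$, which is less than $p$ for large $N$.
\end{proof}

\begin{cor}
Let $A$ be Morita equivalent to one of the blocks of Schur algebras in Theorem \ref{none}. If $A$ is Koszul with respect to a module $T$ for some grading, then the grading is trivial and $T$ is a tilting $A$-module. An algebra Morita equivalent to one of the blocks of symmetric groups in Theorem \ref{none} is not Koszul with respect to any module, for any grading.
\end{cor}

\begin{proof}
The grading is non-negative by definition, hence trivial. A non-semi-simple symmetric algebra has infinite global dimension.
\end{proof}

We end with three examples.

\begin{example}
The basic algebra of a weight one block of a Schur algebra is the algebra $\mathcal A_p$ considered in \cite{Mad}, and the Brundan--Kleshchev grading is the grading by path length. The three generalized Koszul structures discussed in that paper correspond to $c=0$, $c=1$ and $c=\frac12$ in \eqref{deg}. They give Ringel duality, classical Koszul duality and Koszul duality with respect to the standard modules. In the last case $h$ is half of Madsen's height function.
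\end{example}

\begin{example}
Let $p=3$. The seed of Lemma \ref{seed} is $x=(8,3)$, $y=(11)$, and we may take
$$\lambda(x,x)=(23,18,15,13,9,4,1),\qquad\lambda(y,y)=(26,15,15,13,12,1,1).$$
Their signatures for $i=1$ are $--++--+$ and $-+-$. So the block of $\Bbbk\Sy_{83}$ with core $(5,3,3,2,2,1,1)$ and weight $22$ has no non-trivial non-negative grading, and neither has the corresponding block of $S(83,83)$. We make no claim that this is the smallest example.
\end{example}

\begin{example}
In every weight there are RoCK blocks of symmetric groups. They are Morita equivalent to Turner's double algebras, which are non-negatively graded \cite{EK}. So the bound on $w$ in Theorem \ref{none}(a) must depend on the core. All blocks of the same weight are derived equivalent \cite{CR}, and gradings can be transported along derived equivalences \cite{Rou}. Theorem \ref{none}(b) shows that the existence of a non-trivial non-negative grading is not a derived invariant, even for blocks with abelian defect groups.
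\end{example}

\end{document}
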